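# Tight Error Bounds for Online Private Query Release with Adaptive Analysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differentially private algorithms that answer $m$ statistical queries arriving one at a time, on a dataset of $n$ points from a universe of size $N$. For non-adaptively chosen queries with query matrix $Q$, Nikolov, Tang, and Ullman achieved error roughly $\gamma_2(Q)\log^3 N\sqrt{\log m}/n$. Nikolov and Tang handled adaptively chosen queries with somewhat larger logarithmic factors. We give an algorithm with error $O(\gamma_2(Q)\sqrt{\log N\log m}/n)$ for adaptively chosen queries. We also prove a matching lower bound for large datasets, which already holds for non-adaptive counting queries. These statements are for fixed privacy parameters. When $\log N\ge\log m\cdot\log(1/\delta)$, the two bounds also agree in their dependence on $\varepsilon$ and $\delta$.

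## 1 Introduction

An analyst who studies a sensitive dataset rarely knows all of her questions in advance. She asks one, reads the answer, and decides what to ask next. A differentially private algorithm [DMNS06] that serves her has two handicaps compared with one that receives the questions in a batch. It cannot fit its noise to questions it has not seen, and later questions may be aimed at the noise in earlier answers.

This paper determines the worst-case cost of these handicaps, measured against the guarantee of the offline factorization mechanism. For fixed privacy parameters, the first costs a factor of $\Theta(\sqrt{\log N})$, where $N$ is the size of the data universe. The second costs only a further constant factor.

### 1.1 Private Query Release

A dataset is a tuple $x\in[N]^n$, and two datasets are neighbors if they differ in one entry. An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-differentially private* if
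$$\Pr[\mathcal M(x)\in E]\le e^\varepsilon\Pr[\mathcal M(x')\in E]+\delta$$
for all neighbors $x,x'$ and all events $E$. A *statistical query* is a vector $q\in[-1,1]^N$. Its value is $q(x)=\langle q,h\rangle/n$, where $h$ is the histogram of $x$. It is a *counting query* if $q\in\{0,1\}^N$.

The queries $q_1,q_2,\dots$ form the rows of the query matrix $Q$, and $Q_t$ consists of the first $t$ rows. The difficulty of $Q$ is measured by
$$\gamma_2(Q)=\min\{\|L\|_{2\to\infty}\|R\|_{1\to2}:Q=LR\},$$
where the two factors are the largest Euclidean norm of a row of $L$ and of a column of $R$.

#### 1.1.1 Query Release via Factorization

If $m$ queries are given in advance, the factorization mechanism answers them with maximum error
$$O\left(\frac{\gamma_2(Q)\sqrt{\log m\log(1/\delta)}}{\varepsilon n}\right),\tag{1}$$
and error $\Omega(\gamma_2(Q)/\varepsilon n)$ is necessary for large $n$ [ENU20].

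Nikolov, Tang, and Ullman [NTU26] showed how to compute a factorization online. For counting queries chosen by a *non-adaptive* analyst, and any $c>0$, their main theorem gives error
$$O\left(\frac{\gamma_2(Q)\log(\gamma_2(Q))^{1/2+c}\,\log^3N\,\sqrt{\log(m+1/\beta)\log(1/\delta)}}{\varepsilon n}\right)\tag{2}$$
with probability $1-\beta$. They asked whether a similar bound holds for adaptive analysts.

Nikolov and Tang [NT26] showed that it does. Their algorithm uses the factorization of [NTU26] as a black box, and its logarithmic factors are somewhat worse than those in (2). They also proved that online algorithms need error $\Omega\big(\gamma_2(Q)\sqrt{\log N}/(n\log\log N)\big)$ on some non-adaptive sequence.

#### 1.1.2 Main Results

We improve both the upper and the lower bound. Write $\bar\gamma_t=\max\{1,\gamma_2(Q_t)\}$. For counting queries that are not all zero, this is just $\gamma_2(Q_t)$.

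**Theorem 1.1.** *Let $\varepsilon>0$, $0<\delta\le e^{-\varepsilon}$ and $0<\beta<1$. Let $m\in\mathbb N\cup\{\infty\}$ be an upper bound on the number of queries. There is an interactive algorithm that is $(\varepsilon,\delta)$-differentially private for adaptive analysts and has the following guarantee. For every dataset and every adaptive analyst, with probability at least $1-\beta$, all answers $a_t$ satisfy*
$$|q_t(x)-a_t|=O\left(\frac{\bar\gamma_t\sqrt{\log(2t/\beta)}}{\varepsilon n}\left(\sqrt{\log\frac{2N}\beta\,\log\frac1\delta}+\sqrt{\log\frac{2\min\{m,N\}}\beta}\;\log\frac1\delta\right)\right).$$

With $m=\infty$ the algorithm knows nothing about the queries in advance. For fixed $\varepsilon,\delta,\beta$, its error on query $t\ge2$ is still $O(\bar\gamma_t\sqrt{\log N\log t}/n)$. Compared with (2), the factor $\log^3N$ becomes $\sqrt{\log N}$, the factor $\log(\gamma_2(Q))^{1/2+c}$ disappears, and the analyst may be adaptive.

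The algorithm answers $t$ queries in $\mathrm{poly}(t,n,N,1/\beta)$ steps. Here a step may be a matrix square root or a convex program of polynomial size. We treat these as exact and do not analyze rounding errors.

**Theorem 1.2.** *There is an absolute constant $C$ for which the following holds. Suppose that $0<\varepsilon\le1$, $N^{-1/C}\le\delta\le\min\{\varepsilon^2,10^{-4}\}$, $m\ge(\log_2N)^3$, $n\ge25N\log(1/\delta)/\varepsilon$, and*
$$C\sqrt{\log m}\,\log\log N\le\gamma\le\min\{m,N\}^{1/6}.$$
*For every $(\varepsilon,\delta)$-differentially private interactive algorithm, there are a dataset in $[N]^n$ and a fixed sequence of at most $m$ counting queries with $\gamma_2(Q)\le\gamma$ such that, with probability greater than $1/3$,*
$$\max_t|q_t(x)-a_t|=\Omega\left(\frac{\gamma\sqrt{\log N\,\log m\,\log(1/\delta)}}{\varepsilon n}\right).$$

Relative to [NT26], this removes the $\log\log N$ loss and gains the factor $\sqrt{\log m\log(1/\delta)}$.

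Consider the range of Theorem 1.2 with failure probability $1/3$. For fixed $\varepsilon$ and $\delta$, the optimal worst-case error over sequences with $\gamma_2(Q)\le\gamma$ is
$$\Theta\left(\gamma\sqrt{\log N\log m}\,/\,n\right),$$
for adaptive and non-adaptive analysts alike. If $\log N\ge\log m\cdot\log(1/\delta)$, then the first term in Theorem 1.1 dominates. In that case the two theorems agree up to an absolute constant in all of $\gamma,N,m,n,\varepsilon,\delta$, and the optimal error is $\sqrt{\log N}$ times the bound (1).

**A Remark on the Dependence on $\delta$.** When $\log N<\log m\cdot\log(1/\delta)$, the two theorems differ by a factor of at most $O(\sqrt{\log(1/\delta)})$. We do not know whether the second term in Theorem 1.1 can be removed. For non-adaptive analysts, (2) can be smaller than our bound, but only when $\log(N/\beta)\log(e/\delta)=\Omega(\log^6N)$.

### 1.2 Techniques

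**The upper bound.** We do not compute a factorization first and protect it against adaptivity afterwards. Both tasks share one set of weights, so that the factor $\sqrt{\log N}$ is paid once.

Each universe element $i$ has a weight $W_i$ that grows exponentially with its privacy cost, as in online load balancing [AAFPW97]. The algorithm also keeps a matrix $M$, which is essentially a nonnegative combination of the matrices $q_tq_t^T$. The current factorization is described by the solution $X$ of $XWX=M$. For $W=I$ this is the matrix square root used for average factorization in [NTU26].

As in [HR10, GRU12, NT26], we keep a public estimate of the histogram and correct it when a private test finds an error. We measure its error in the norm given by $M$, which does not change when the weights do. Testing the query itself may cost more privacy than the resulting correction is worth. We therefore offer the exponential mechanism [MT07] a whole path of vectors leading from the query to zero, along which the expected gains and costs telescope.

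A quadratic error measure cannot pay for vectors with large coordinates, since the weights grow exponentially. For these coordinates we keep additional one-dimensional estimates with exponential error measures. Gaussian measurements carry these estimates along when $X$ changes.

**The lower bound.** Like [BSU17, NT26], we reveal a hidden string one bit at a time. Binary search queries contain a triangular matrix, whose $\gamma_2$ norm is the source of the $\log\log N$ loss in [NT26]. We instead ask parities on a sliding window of unrevealed bits, which makes the triangular part negligible. The privacy attack is a correlation test in the spirit of [BUV14]. It uses averaging over translations as in [BDKT12], and group privacy as in [SU16].

## 2 Preliminaries

### 2.1 Notational Conventions

Logarithms are natural unless a base is shown. Vectors are columns, $e_i$ is the $i$-th basis vector, and $v(i)$ is the $i$-th coordinate of $v$. We write $\preceq$ for the positive semidefinite order, and $\|v\|_A^2=v^TAv$. The diagonal entries of a diagonal matrix $W$ are denoted $W_i$.

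### 2.2 Matrix Factorization Norms

We use the following standard facts; see [MNT20].

- $\gamma_2$ is a norm. It does not increase when rows or columns are deleted, repeated, or negated.
- It is submultiplicative under Kronecker products. On a block diagonal matrix it equals the maximum over the blocks.
- A $t\times N$ matrix with entries in $[-1,1]$ has $\gamma_2\le\sqrt{\min\{t,N\}}$.
- The $T\times T$ triangular all-ones matrix has $\gamma_2\le1+\log_2T$.
- If $\gamma_2(Q)\le\gamma$, there is a matrix $G$ with $G_{ii}\le\gamma^2$ for all $i$ and $q_tq_t^T\preceq G$ for all $t$. (Take $G=R^TR$ in an optimal factorization with $\|L\|_{2\to\infty}=1$.)

For $W,M\succ0$, the equation $XWX=M$ has the unique positive definite solution
$$X(W,M)=W^{-1/2}\big(W^{1/2}MW^{1/2}\big)^{1/2}W^{-1/2}.$$
This is the geometric mean of $W^{-1}$ and $M$ [Bha07]. With $X=X(W,M)$, define
$$F(W,M)=\operatorname{tr}(WX)=\operatorname{tr}(MX^{-1}).$$
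The next lemma collects known properties of these functions.

**Lemma 2.1.**

1. *$X(W,M)$ is nondecreasing in $M$ and nonincreasing in $W$, and $X(aW,bM)=\sqrt{b/a}\,X(W,M)$.*
2. *For every $Z\succ0$, we have $2F(W,M)\le\operatorname{tr}(WZ)+\operatorname{tr}(MZ^{-1})$.*
3. *If $X'=X(W',M')$, then*
$$F(W',M')-F(W,M)\ge\tfrac12\operatorname{tr}\big((W'-W)X'\big)+\tfrac12\operatorname{tr}\big((M'-M)X'^{-1}\big).$$

*Proof.* Monotonicity in $M$ follows from operator monotonicity of the square root. Monotonicity in $W$ then follows from $X(W,M)^{-1}=X(M,W)$. The scaling rule is immediate. In part 2, the right side minus the left side equals $\|W^{1/2}(Z-X)Z^{-1/2}\|_F^2$. Part 3 is part 2 with $Z=X'$. ∎

### 2.3 Private Interactive Data Analysis

An adaptive analyst chooses $q_t$ after seeing $a_1,\dots,a_{t-1}$. A non-adaptive analyst fixes all queries at the start. An interactive algorithm is private for a class of analysts if the transcript is $(\varepsilon,\delta)$-differentially private for every analyst in the class.

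Our algorithm works with the scaled histogram $\theta=h/\sigma$. It accesses $\theta$ through two operations, each of which *charges* the elements of the universe.

- A **measurement** with a matrix $D\succeq0$ outputs a sample from $\mathcal N(D\theta,D)$. It charges $D_{ii}$ to element $i$.
- A **selection** is given finitely many vectors $v_j$ and numbers $\rho_j>0$. Let $\lambda_j=\rho_je^{\langle v_j,\theta\rangle}$. The selection outputs $j$ with probability $\lambda_j/(1+\sum_l\lambda_l)$, and otherwise outputs $\bot$. Output $j$ charges $v_j(i)^2$ to element $i$. Output $\bot$ charges nothing.

Charging only for the outcome that occurs is an idea from [GLMRT10, KMS21, CL23], and [NT26] uses a weighted version of it. We prove the form we need by a moment argument, as in [FZ21].

**Lemma 2.2.** *Consider a bounded number of adaptively chosen measurements and selections. Suppose that in every execution all vectors given to selections satisfy $\|v_j\|_\infty\le\kappa$, and each element is charged at most $B$ in total. If $\delta\le e^{-\varepsilon}$ and*
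$$\sigma=\frac{7\sqrt{B\log(1/\delta)}+16\kappa\log(1/\delta)}\varepsilon,\tag{3}$$
*then the sequence of outputs is $(\varepsilon,\delta)$-differentially private.*

*Proof.* Let $\theta'=\theta+(e_{i'}-e_i)/\sigma$ come from a neighboring dataset, and put $p=2\log(1/\delta)/\varepsilon\ge2$. All expectations are under $\theta$. Condition on the past, and let $\mathcal R$ be the likelihood ratio of the next output under $\theta$ against $\theta'$.

For a selection, let $d=\langle v_j,\theta'-\theta\rangle$ if the output is $j$, and let $d=0$ if it is $\bot$. Then $\mathcal R=e^{-d}\,\mathbb Ee^d$ and $p|d|\le2p\kappa/\sigma\le1/4$. For $|u|\le1/4$ we have $e^u\le1+u+u^2$ and $e^{-u-3u^2}\le1-u-u^2$. Hence
$$\mathbb E\big[\mathcal R^pe^{-3p^2d^2}\big]\le\exp\big(p\,\mathbb Ed+p\,\mathbb Ed^2\big)\big(1-p\,\mathbb Ed-p^2\,\mathbb Ed^2\big)\le1.$$
For a measurement, let $d=\|\theta'-\theta\|_D$. Then $\mathbb E\mathcal R^p=e^{p(p+1)d^2/2}$, so again $\mathbb E[\mathcal R^pe^{-3p^2d^2}]\le1$.

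In both cases $d^2$ is at most $2/\sigma^2$ times the sum of the charges to $i$ and $i'$. The values $d^2$ therefore sum to at most $4B/\sigma^2$ over the execution. It follows that the likelihood ratio of the whole output has $p$-th moment at most $\exp(12p^2B/\sigma^2)\le1/\delta$. By Markov's inequality, this ratio exceeds $e^\varepsilon$ with probability at most $e^{-p\varepsilon}/\delta=\delta$. ∎

## 3 Online Query Release for Adaptive Analysts

This section proves Theorem 1.1. We first give the algorithm in terms of a subroutine, and prove the invariants that hold in every execution. We then construct the subroutine and analyze the error.

### 3.1 The Algorithm

Set
$$\Lambda=6\log(8N/\beta),\qquad\mu=(50n)^{-2},\qquad\Omega=\sqrt{e^\Lambda/\mu},$$
$$r_t=\sqrt{\log(et/\beta)},\qquad f_t=\big\lceil\min\{r_t,2\sqrt\Lambda\}\big\rceil.$$
Define $\sigma$ by (3) with $\kappa=21\min\{r_m,\sqrt\Lambda\}$ and $B=900\Lambda$, where $r_\infty=\infty$. Note that $\sigma\ge1$.

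**State.** The state is a function of the queries and of the outputs of measurements and selections. It consists of:

- a diagonal matrix $W$, initially $I$, whose entries only increase, with $w=\operatorname{tr}W$;
- a matrix $M\succ0$ and an estimate $\hat\theta$ of $\theta$, with $X$ always denoting $X(W,M)$;
- a set of *anchors*.

An anchor is indexed by an element $i$ and an integer $f\ge1$. It has a center $z_{i,f}$, which estimates $(X\theta)(i)$, and an amplitude $A_{i,f}>0$.

**Maintenance.** Whenever $M$ is increased, $X$ changes to $X+D$ for some $D\succeq0$. Whenever $W$ is increased, $X$ changes to $X-D$ for some $D\succeq0$. After each such change to $X\pm D$, the algorithm does the following.

- It makes a measurement $\eta\sim\mathcal N(D\theta,D)$. For every anchor it sets $z_{i,f}\leftarrow z_{i,f}\pm\eta(i)$ and $A_{i,f}\leftarrow A_{i,f}e^{-f^2D_{ii}/2}$.
- It deletes every anchor $(i,f)$ for which $W_i$ has at least doubled since the anchor was created.
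- If $w>e^\Lambda$, it *aborts* and answers $0$ from then on.

**Phases.** When $q_t$ arrives, let $j_t=\lceil\log_2\bar\gamma_t\rceil$ and $\bar q=q_t/(5\cdot2^{j_t})$. If $t=1$ or $j_t>j_{t-1}$, a new phase begins. The algorithm keeps $W$, resets $M=\mu W$ and $\hat\theta=0$, and deletes all anchors. This reset involves no measurement. Since $\bar\gamma_t\le\sqrt N$, there are at most $\Lambda$ phases.

**The subroutine.** A call $\mathrm{Estimate}(v,r,\pi)$ takes a vector $v$, a radius $r$, and a *price* $\pi>0$. It has two possible results. It may *succeed*, returning an estimate $a$ of $\langle v,\theta\rangle$ and leaving the state unchanged. Otherwise it makes a *correction*, which changes $\hat\theta$ and increases $W$. We define it in Section 3.3.

**Main loop.** Until $q_t$ is answered, the algorithm repeatedly executes the first applicable rule below. One execution of a rule is an *iteration*.

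> **Rule 1.** If $X_{ii}>1$ for some $i$, double $W_i$.
>
> **Rule 2.** If $\|\bar q\|_{X^{-1}}>1$, let $v=\bar q/\|\bar q\|_{X^{-1}}$ and $y=\|v\|_{M^{-1}}^{-2}$. Call $\mathrm{Estimate}(v,1,2e^4y)$. If it returns $a$:
> - replace $\hat\theta$ by the minimizer of $\vartheta\mapsto\|\vartheta-\hat\theta\|_M^2+y(\langle v,\vartheta\rangle-a)^2$;
> - increase $M$ by $yvv^T$, and let $D$ be the resulting increase of $X$;
> - multiply every $W_i$ by $2^{D_{ii}}$.
>
> **Rule 3.** If an anchor $(i,f)$ with $f\le f_t$ is missing, choose one with the least $f$. Call $\mathrm{Estimate}(fXe_i,\,f,\,W_ie^{-f^2})$. If it returns $a$, create the anchor with $z_{i,f}=a/f$ and $A_{i,f}=W_ie^{-5f^2}$.
>
> **Rule 4.** Let $v$ be the point of $[-\sqrt\Lambda,\sqrt\Lambda]^N$ closest to $r_t\bar q$ in the norm $\|\cdot\|_{X^{-1}}$, and let $b=X^{-1}(r_t\bar q-v)$. Call $\mathrm{Estimate}(v,r_t,N/t^2)$. If it returns $a$, answer
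> $$a_t=\frac{5\cdot2^{j_t}\sigma}{r_tn}\Big(a+\sum_ib(i)\,z_{i,f_t}\Big).$$

### 3.2 Invariants

The following quantities refer to the current phase only. Let $w_0$ be the value of $w$ at its start, and let $S$ be the total increase of $w$ caused by corrections. Let $Y$ be the sum of the numbers $y$ over successful applications of Rule 2. Let $P$ be the total price of all successful calls.

**Lemma 3.1.** *After every iteration, $Y\le w/2$, $\;w\le2(w_0+S)$, and $P\le58w$. Moreover, the matrix $D$ in Rule 2 satisfies $D_{ii}\le1$ for all $i$.*

*Proof.* By Lemma 2.1, $F=F(W,M)$ never decreases during a phase. Primes denote values after a change.

In Rule 1 we have $W'\preceq2W$, so $X'\succeq X/\sqrt2$. By Lemma 2.1(3), $F$ increases by at least $\frac12W_iX'_{ii}\ge W_i/3$, while $w$ increases by $W_i$.

In Rule 2 we have $M'\preceq2M$, so $X'\preceq\sqrt2X$. Thus $D_{ii}\le1$, because Rule 1 did not apply. The change of $M$ increases $F$ by
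$$\operatorname{tr}(WD)\ge\tfrac12y\|v\|^2_{X'^{-1}}\ge y/3.$$
The subsequent change of $W$ increases $w$ by $\sum_iW_i(2^{D_{ii}}-1)\le\operatorname{tr}(WD)$. Summing over the phase gives
$$Y\le3F,\qquad w\le w_0+S+3F.\tag{4}$$

Since $\gamma_2(Q_t)\le2^{j_t}$, there is a matrix $G$ with $G_{ii}\le1/25$ and $\bar q\bar q^T\preceq G$ for all scaled queries $\bar q$ received so far in this phase. Every $v$ used in Rule 2 is a shortened copy of such a query, so $vv^T\preceq G$. Lemma 2.1(2) with $Z=3G+\sqrt\mu\,I$ gives
$$2F\le\Big(\frac3{25}+\sqrt\mu\Big)w+\sqrt\mu\,w_0+\frac Y3\le\frac4{25}w+F.$$
Hence $F\le w/6$, and the first two claims follow from (4).

It remains to bound $P$. Rule 2 contributes $2e^4Y\le55w$. Between two creations of the same anchor $(i,f)$, the weight $W_i$ at least doubles. So Rule 3 contributes at most $2w\sum_{f\ge1}e^{-f^2}\le w$. Rule 4 contributes at most $\sum_tN/t^2\le2w$. ∎

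**Lemma 3.2.** *At every call $\mathrm{Estimate}(v,r,\pi)$:*

1. *$X_{ii}\le1$ for all $i$, $\;r\ge1$, and $\|v\|_{X^{-1}}\le r$;*
2. *$M\succeq X/\Omega$;*
3. *every anchor has $A_{i,f}\ge W_ie^{-8f^2}$.*

*In Rule 4 we also have $\|b\|_1\le r_t^2/(2\sqrt\Lambda)$.*

*Proof.* Part 1 is immediate for Rules 2 and 3. In Rule 4, optimality of $v$ says that $v$ maximizes $\langle b,\cdot\rangle$ over the cube, so $\langle b,v\rangle=\sqrt\Lambda\|b\|_1$. Therefore
$$r_t^2\ge\|v+Xb\|_{X^{-1}}^2\ge\|v\|_{X^{-1}}^2+2\sqrt\Lambda\,\|b\|_1.$$
This proves part 1 and the last claim.

For part 2, we have $M\succeq\mu I$ and $I\preceq W\preceq e^\Lambda I$. So $X\succeq I/\Omega$ by Lemma 2.1, and $M=XWX\succeq X^2\succeq X/\Omega$.

For part 3, consider the time since the anchor was created. Since $W_i$ has not doubled, the increases of $X_{ii}$ total at most $1$. The entry $X_{ii}$ started at most $1$ and remains positive, so its decreases total at most $2$. Hence $A_{i,f}\ge\frac12W_ie^{-5f^2-3f^2/2}\ge W_ie^{-8f^2}$. ∎

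### 3.3 The Estimation Subroutine

We now define $\mathrm{Estimate}(v,r,\pi)$. The cost of a vector is measured by the convex function
$$\mathcal E(u)=400\sum_iW_i\big(e^{u(i)^2/400}-1\big).$$

**The path.** Let $K\ge0$ be the least integer with $2^{-K}\Omega\,\mathcal E(v)\le1$, and let $\omega_k=2^{k-K}\Omega$ for $0\le k\le K$. Put $v_0=v$ and $v_{K+1}=0$. For $0\le k<K$, let
$$v_{k+1}=\arg\min_u\Big\{\tfrac12\|u-v_k\|_{X^{-1}}^2+\omega_k\mathcal E(u)\Big\}.$$
For $k<K$, the optimality condition reads
$$v_k-v_{k+1}=Xu_k,\qquad\text{where }u_k(i)=2\omega_kW_i\,v_{k+1}(i)\,e^{v_{k+1}(i)^2/400}.\tag{5}$$

**Splitting the steps.** For $0\le k\le K$, let $H_k=\{i:|v_{k+1}(i)|\ge20\}$, so that $H_K=\emptyset$. For $i\in H_k$, let $f(k,i)=\lfloor|v_{k+1}(i)|/20\rfloor$. We use anchors for the coordinates in $H_k$, and $\hat\theta$ for the rest of the step. Define
$$p_k=v_k-v_{k+1}-\sum_{i\in H_k}u_k(i)Xe_i,$$
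$$\ell_k(\theta)=\langle p_k,\theta-\hat\theta\rangle+\sum_{i\in H_k}u_k(i)\big((X\theta)(i)-z_{i,f(k,i)}\big),$$
$$g_k=\frac{\|p_k\|_{M^{-1}}^2}{4\omega_k}+\sum_{i\in H_k}u_k(i)v_{k+1}(i)+\omega_k\Big(\mathcal E(v_k)+\mathcal E(v_{k+1})+\frac1{2\Omega}\Big).$$
The function $\ell_k$ is affine with gradient $v_k-v_{k+1}$. Hence
$$\sum_{k=0}^K\ell_k(\theta)=\langle v,\theta\rangle-a$$
for a number $a$ that can be computed without access to $\theta$.

**The selection.** For $0\le k\le K$ and each sign, let
$$s_k^\pm=\sum_{l=k}^K\big(\pm\ell_l(\theta)-g_l\big),\qquad\lambda_k^\pm=\frac\pi2\,\omega_k\,e^{s_k^\pm}.$$
These weights define a selection in which outcome $(k,\pm)$ has vector $\pm v_k$. The subroutine runs this selection. On outcome $\bot$ it succeeds and returns $a$. On outcome $(k,\pm)$ it makes the correction
$$\hat\theta\leftarrow\hat\theta\pm\frac{M^{-1}p_k}{2\omega_k},\qquad W_i\leftarrow W_i\exp\Big(\frac{\max\{v_k(i)^2,v_{k+1}(i)^2\}}{400}\Big)+\frac1{800N\Omega}\quad\text{for all }i.\tag{6}$$
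The small additive term serves only to bound the number of iterations.

**Lemma 3.3.** *In every call, the anchors used above exist, $\|v_k\|_\infty\le\kappa$ for all $k$, and $\sum_kg_k\le4r^2$.*

*Proof.* For $k<K$, let $I_k=\langle u_k,v_{k+1}\rangle$. Every term of this inner product is nonnegative. By (5),
$$\|v_k\|_{X^{-1}}^2\ge\|v_{k+1}\|_{X^{-1}}^2+2I_k.$$
So $\|v_k\|_{X^{-1}}\le r$ for all $k$, and $\sum_kI_k\le r^2/2$. In particular,
$$|v_k(i)|\le\sqrt{X_{ii}}\,\|v_k\|_{X^{-1}}\le r.$$

We check the first two claims rule by rule.

- In Rule 2, $r=1$, so no anchors are used.
- In Rule 3, $r=f\le f_t\le\kappa$. Only anchors with second index at most $f/20$ are used, and they exist by the minimality of $f$.
- In Rule 4, $\mathcal E(v_k)$ is nonincreasing in $k$, so $\mathcal E(v_k)\le400e^\Lambda(e^{\Lambda/400}-1)$. As $W_i\ge1$, this gives $v_k(i)^2\le401\Lambda$. Thus $|v_k(i)|\le\min\{r_t,\sqrt{401\Lambda}\}\le\kappa$, and $f(k,i)\le f_t$. These anchors exist because Rule 3 did not apply.

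We turn to the sum of the $g_k$. For $k<K$, the identity $XM^{-1}X=W^{-1}$ and (5) give
$$\frac{\|p_k\|_{M^{-1}}^2}{4\omega_k}=\sum_{i\notin H_k}\frac{u_k(i)^2}{4\omega_kW_i}\le\frac e2\sum_{i\notin H_k}u_k(i)v_{k+1}(i).$$
So the first two terms of $g_k$ total at most $\frac32I_k$. For $k=K$ they total $\|v_K\|_{M^{-1}}^2/(4\Omega)\le r^2/4$, by Lemma 3.2.

The inequality $e^s-1\le se^s$ gives $\omega_k\mathcal E(v_{k+1})\le I_k/2$ for $k<K$. Since $\omega_{k+1}=2\omega_k$,
$$\sum_{k=0}^K\omega_k\big(\mathcal E(v_k)+\mathcal E(v_{k+1})\big)=\omega_0\mathcal E(v)+3\sum_{k<K}\omega_k\mathcal E(v_{k+1})\le1+\frac32\sum_{k<K}I_k.$$
Finally, $\sum_k\omega_k\le2\Omega$. Altogether,
$$\sum_kg_k\le3\sum_kI_k+r^2/4+2\le4r^2.\qquad∎$$

We measure the error of the state by
$$V=\|\theta-\hat\theta\|_M^2+\sum_{\text{anchors }(i,f)}A_{i,f}\cosh\Big(f\big((X\theta)(i)-z_{i,f}\big)\Big).$$
A change of $X$, together with its maintenance step, adds independent $\mathcal N(0,D_{ii})$ noise to $(X\theta)(i)-z_{i,f}$. In expectation this multiplies the hyperbolic cosine by $e^{f^2D_{ii}/2}$, and the change of amplitude cancels that factor. Thus *the term of each surviving anchor is unchanged in expectation*.

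The next lemma is the main step. It shows that when $a$ is a poor estimate, corrections make a correspondingly large amount of progress.

**Lemma 3.4.** *Fix $\theta$ and the state at a call. Let $\Delta_k^\pm$ be the expected change of $V+400w$ on outcome $(k,\pm)$, including maintenance. Then*
$$\sum_{k,\pm}\lambda_k^\pm\Delta_k^\pm\le\pi-\pi e^{-4r^2}\cosh\big(\langle v,\theta\rangle-a\big).$$

*Proof.* Put $s_{K+1}^\pm=0$. We first show that
$$\omega_k\Delta_k^\pm\le\mp\ell_k(\theta)+g_k=s_{k+1}^\pm-s_k^\pm.\tag{7}$$
There are three contributions to $\omega_k\Delta_k^\pm$.

*The weights.* By (6), the change of $400w$ contributes at most
$$\omega_k\Big(\mathcal E(v_k)+\mathcal E(v_{k+1})+\frac1{2\Omega}\Big).$$

*The quadratic term.* This contributes exactly
$$\mp\langle p_k,\theta-\hat\theta\rangle+\frac{\|p_k\|_{M^{-1}}^2}{4\omega_k}.$$

*The anchors.* For $i\in H_k$, the weight $W_i$ grows by a factor of at least $e$, so the anchor $(i,f)$ with $f=f(k,i)$ is deleted. Write $A=A_{i,f}$, $u=u_k(i)$ and $\xi=(X\theta)(i)-z_{i,f}$. Maximizing over $|\xi|$ gives
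$$|u\xi|-\omega_kA\cosh(f\xi)\le|u||\xi|-\tfrac12\omega_kAe^{f|\xi|}\le\frac{|u|}f\log\frac{2|u|}{ef\omega_kA}.$$
We have $20f\le|v_{k+1}(i)|\le40f$. By (5) and Lemma 3.2, the argument of the logarithm is at most $(160/e)e^{4f^2+8f^2}\le e^{17f^2}$. So the right side is at most $17f|u|\le u\,v_{k+1}(i)$. The deletion therefore contributes
$$-\omega_kA\cosh(f\xi)\le\mp u\xi+u\,v_{k+1}(i).$$
Every other anchor contributes at most zero. Adding the three contributions proves (7).

By convexity, $e^s(s'-s)\le e^{s'}-e^s$. For each sign, (7) now gives a telescoping sum:
$$\sum_k\lambda_k^\pm\Delta_k^\pm\le\frac\pi2\sum_k\big(e^{s_{k+1}^\pm}-e^{s_k^\pm}\big)=\frac\pi2\big(1-e^{s_0^\pm}\big).$$
By Lemma 3.3, $s_0^\pm\ge\pm(\langle v,\theta\rangle-a)-4r^2$. Adding the bounds for the two signs finishes the proof. ∎

### 3.4 Privacy and Accuracy

Let $V_{\rm ans}$ be the sum of $\pi e^{-4r^2}\cosh(\langle v,\theta\rangle-a)$ over the successful calls made by Rule 4 in the current phase.

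**Lemma 3.5.** *For every dataset and every adaptive analyst, the following holds with probability at least $1-\beta$. After every iteration, with $t$ the index of the current query,*
$$V+V_{\rm ans}+w\le\frac{401^2\,N\min\{t,N\}^5}\beta\le e^\Lambda.$$

*Proof.* Define
$$\Psi=V+V_{\rm ans}+400(w_0+S)-P.$$
By Lemma 3.1, $\Psi\ge V+V_{\rm ans}+w$.

We claim that no iteration increases $\Psi$ in conditional expectation. This is clear for Rule 1, which affects $\Psi$ only through the anchors. For the other rules, a successful call increases $\Psi$ in expectation by at most
$$\Delta_\bot=\pi e^{-4r^2}\cosh\big(\langle v,\theta\rangle-a\big)-\pi.$$
Indeed, $P$ grows by $\pi$, and the remaining changes are as follows.

- In Rule 2, the quadratic being minimized equals $\|\vartheta-\hat\theta'\|_{M'}^2$ plus a nonnegative constant, where $\hat\theta'$ and $M'$ are the new values. So the quadratic term of $V$ grows by at most $y(\langle v,\theta\rangle-a)^2\le2y\cosh(\langle v,\theta\rangle-a)$. Here $2y=\pi e^{-4r^2}$.
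- In Rule 3, the term of the new anchor is exactly $\pi e^{-4r^2}\cosh(\langle v,\theta\rangle-a)$.
- In Rule 4, this same quantity is added to $V_{\rm ans}$.

A correction changes $\Psi$ by $\Delta_k^\pm$ in expectation. By Lemma 3.4, the expected change over the whole iteration is at most
$$\frac{\Delta_\bot+\sum_{k,\pm}\lambda_k^\pm\Delta_k^\pm}{1+\sum_{k,\pm}\lambda_k^\pm}\le0.$$
This holds for every $\theta$, every reachable state and every query. It therefore does not matter how the analyst chose the query.

At the start of a phase, $\Psi=\mu\|\theta\|_W^2+400w\le401w$, because $\|\theta\|_\infty\le n$. For the first phase this is at most $401N$. For a later phase it is at most $401$ times the previous value of $\Psi$, while $j_t$ has grown by at least one. Hence $\Psi/401^{j_t+1}$ is a nonnegative supermartingale over the whole execution, with initial value at most $N$.

By Ville's maximal inequality, it stays at most $N/\beta$ with probability at least $1-\beta$. Finally, $2^{j_t}\le2\sqrt{\min\{t,N\}}$ gives $401^{j_t+1}\le401^2\min\{t,N\}^5$. ∎

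*Proof of Theorem 1.1.* **Number of iterations.** Until the algorithm aborts, $w\le e^\Lambda$. Each correction and each use of Rule 1 increases $w$ by at least $1/(800\Omega)$. Each success of Rule 2 has $y\ge1/\Omega$ by Lemma 3.2, while $Y\le w/2$ in each phase. Each of the $O(N\sqrt\Lambda)$ possible anchors is created $O(\Lambda)$ times per phase.

So the first $t$ queries take at most $t+\mathrm{poly}(n,N/\beta)$ iterations in every execution. Every path has length $K=O(\Lambda+\log n)$.

**Privacy.** We check the hypotheses of Lemma 2.2. Lemma 3.3 gives the bound $\kappa$. Fix an element $i$, and recall that $W_i\le e^\Lambda$ at the start of every iteration.

- A selection that charges $c$ to $i$ multiplies $W_i$ by at least $e^{c/400}$. These charges total at most $400\Lambda+\kappa^2\le841\Lambda$.
- A measurement caused by an increase of $X$ charges $D_{ii}\le1$, and $W_i$ is then multiplied by $2^{D_{ii}}$. These charges total at most $\Lambda/\log2+1\le2\Lambda$.
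- In each phase, $X_{ii}$ starts at $\sqrt\mu\le1$ and stays positive. So the charges caused by decreases of $X$ total at most $2\Lambda+\Lambda$.

The total is less than $B=900\Lambda$. Lemma 2.2 applies, and the answers are a post-processing of the private outputs.

**Accuracy.** Assume the event of Lemma 3.5. Then the algorithm never aborts. Consider the iteration that answers $q_t$. The bound on $V_{\rm ans}$ gives
$$|\langle v,\theta\rangle-a|\le4r_t^2+\log(2\cdot401^2t^7/\beta)=O(r_t^2).$$

If $b\ne0$, then $r_t\bar q$ lies outside the cube. So $r_t>\sqrt\Lambda$, and $\sqrt\Lambda\le f_t\le3\sqrt\Lambda$. From $V\le e^\Lambda$ and $A_{i,f_t}\ge e^{-8f_t^2}$ we get, for every $i$,
$$|(X\theta)(i)-z_{i,f_t}|\le8f_t+(\Lambda+1)/f_t=O(\sqrt\Lambda).$$

Recall that $r_t\bar q=v+Xb$ and $\|b\|_1\le r_t^2/(2\sqrt\Lambda)$. Whether or not $b=0$, it follows that
$$\Big|\langle r_t\bar q,\theta\rangle-a-\sum_ib(i)z_{i,f_t}\Big|=O(r_t^2).$$
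Multiplying by $5\cdot2^{j_t}\sigma/(r_tn)$ gives $|q_t(x)-a_t|=O(\bar\gamma_t\,r_t\,\sigma/n)$. Substituting (3) proves the theorem. ∎

## 4 Lower Bounds

This section proves Theorem 1.2. Its notation is independent of Section 3.

### 4.1 The Queries

Let $d=\lfloor\frac13\log_2m\rfloor$ and $T=\lfloor\frac12\log_2N\rfloor$. Let $k=2^\ell$ be the largest power of two that is at most $\gamma^2/(9d)$. If $C$ is large enough, the hypotheses give
$$Tk2^d\le m,\qquad dk2^T<N,\qquad\sqrt k\ge2(1+\log_2T),\qquad\sqrt T\ge320\sqrt{2\log(1/\delta)}.\tag{8}$$
Identify a proper subset of the universe with $[d]\times\{\pm1\}^{T+\ell}$. All queries vanish on the remaining elements, which we call dummies.

Fix a string $s\in\{\pm1\}^{T+\ell}$. For $t\in[T]$, $S\subseteq\{t,\dots,t+\ell-1\}$ and $z\in\{\pm1\}^{T+\ell}$, let
$$B_{(t,S),z}=\mathbf 1\{z_i=s_i\text{ for all }i<t\}\cdot z_{t+\ell}\prod_{i\in S}z_i.$$
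For $u\in\{\pm1\}^d$, let $\tilde q_{t,S,u}(j,z)=u_jB_{(t,S),z}$. In round $t=1,\dots,T$, the analyst asks the counting queries
$$q_{t,S,u}=\tfrac12\big(|\tilde q_{t,S,u}|+\tilde q_{t,S,u}\big)$$
for all $S$ and $u$, in a fixed order. There are at most $m$ queries, and those of round $t$ depend only on $s_1,\dots,s_{t-1}$.

**Lemma 4.1.** *For every $s$, the query matrix satisfies $\gamma_2(Q)\le3\sqrt{dk}\le\gamma$.*

*Proof.* Let $\iota(z)$ be the first position where $z$ differs from $s$, with $\iota(s)=\infty$. The entry $B_{(t,S),z}$ vanishes unless $\iota(z)\ge t$.

For $0\le a\le\ell$, keep only the entries with $\iota(z)=t+a$. The resulting matrix is block diagonal, with one block for each $t$. A column of block $t$ is determined by $z_{t+a+1},\dots,z_{t+\ell}$. So the block has at most $2^{\ell-a}$ distinct columns, and its $\gamma_2$ norm is at most $2^{(\ell-a)/2}$.

The remaining entries have $\iota(z)>t+\ell$, and they equal the sign $B_{(t,S),s}$, which depends only on the row. Up to row signs, repetitions and zero columns, they form a triangular all-ones matrix. By (8),
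$$\gamma_2(B)\le\sum_{a=0}^\ell2^{(\ell-a)/2}+1+\log_2T\le4\sqrt k.$$

The matrix of the queries $\tilde q$ is the Kronecker product of $B$ with a sign matrix that has $d$ columns. Its $\gamma_2$ norm is thus at most $4\sqrt{dk}$. The matrix of the queries $|\tilde q|$ is triangular up to repetitions. Hence $\gamma_2(Q)\le\frac12(4\sqrt{dk}+1+\log_2T)\le3\sqrt{dk}$. ∎

### 4.2 The Attack

*Proof of Theorem 1.2.* Set
$$K=\Big\lfloor\frac{\log(1/\delta)}{4\varepsilon}\Big\rfloor,\qquad A_2=\frac{Kk\sqrt T}{8\sqrt{2\log(1/\delta)}},\qquad A_1=\frac{A_2}{20\sqrt k},\qquad\alpha=\frac{dA_1}{800}.$$
By (8), $K\le A_1/2$ and $Kk\le A_2$. Also $K\ge\log(1/\delta)/(8\varepsilon)$ and $dk\ge\gamma^2/18$, so
$$\alpha=\Omega\big(\gamma\sqrt{dT\log(1/\delta)}/\varepsilon\big).$$
Thus $\alpha/n$ has the order claimed in the theorem. Call a run *accurate* if all of its errors are at most $\alpha/n$. Suppose, for a contradiction, that for every $s$ and every dataset the run is accurate with probability at least $2/3$.

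**Decoding.** For a histogram $h$, define $c_{t,S}(h)\in\mathbb R^d$ by
$$c_{t,S}(h)_j=\sum_zB_{(t,S),z}\,h_{(j,z)}.$$
Since $\tilde q_{t,S,u}=q_{t,S,u}-q_{t,S,-u}$, the answers in round $t$ give an estimate of $\langle u,c_{t,S}(h)\rangle$ for every $u$. Let $\hat c_{t,S}$ be a vector whose inner products minimize the largest deviation from these estimates. In an accurate run on $h$, each estimate has error at most $2\alpha$, so
$$\|\hat c_{t,S}-c_{t,S}(h)\|_1\le4\alpha.\tag{9}$$

**Two experiments.** Choose $s$, an index $J\in[d]$, and all counts $h_{(j,z)}\in\{1,\dots,100K\}$ independently and uniformly. Put the remaining data points on a fixed dummy element. Since $n\ge100KN$, there are at least $K$ of them. Obtain $h^+$ from $h$ by moving $K$ points from the dummy to $(J,s)$.

Let $\Pr_0$ refer to running the algorithm on $h$, and $\Pr_1$ to running it on $h^+$. In both experiments define
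$$\zeta_{t,S}=B_{(t,S),s}\,\big(\hat c_{t,S}-c_{t,S}(h)\big)_J.$$
Replacing $h$ by $h^+$ in this formula subtracts $K$ from every entry of $\zeta$. Given $s$ and $J$, the laws of $h$ and $h^+$ are at total variation distance $0.01$. So the law of $\zeta$ under $\Pr_1$ is within $0.01$ of the law of $\zeta+K$ under $\Pr_0$, where $K$ is added to every entry.

**The test.** For $i=1,2$, let $\phi_i$ truncate a real number to $[-A_i,A_i]$. Define
$$Y_t(\zeta)=\sum_S\phi_1(\zeta_{t,S}),\qquad Z(\zeta)=\sum_{t=1}^T\phi_2\big(Y_t(\zeta)\big),\qquad\tau=\frac{KkT}8=A_2\sqrt{2T\log(1/\delta)}.$$

Under $\Pr_0$, fix $h$, $J$ and the coins of the algorithm. Then $\xi_{t,S}=(\hat c_{t,S}-c_{t,S}(h))_J$ depends only on $s_1,\dots,s_{t-1}$. Since $\phi_1$ is odd,
$$Y_t=s_{t+\ell}\sum_S\phi_1(\xi_{t,S})\prod_{i\in S}s_i.$$
So $\phi_2(Y_t)$ is $s_{t+\ell}$ times a function of the earlier bits of $s$. These terms are martingale differences bounded by $A_2$, and Azuma's inequality gives
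$$\Pr\nolimits_0[Z(\zeta)\ge\tau]\le\delta,\qquad\Pr\nolimits_0[Z(\zeta)\le-\tau]\le\delta.\tag{10}$$
Orthogonality of the parities gives $\mathbb E_0Y_t^2\le kA_1^2$. Hence $\Pr_0[|Y_t|>A_2/2]\le0.01$.

Call round $t$ *good* if $|Y_t|\le A_2/2$ and at least $k/2$ sets $S$ have $|\zeta_{t,S}|\le A_1/2$. Under $\Pr_0$, the index $J$ is independent of the run. Given an accurate run, (9) shows that each event $|\zeta_{t,S}|>A_1/2$ has probability at most $8\alpha/(dA_1)=0.01$. So, for each $t$, the probability that the run is accurate and round $t$ is not good is at most $0.01+0.02$. By Markov's inequality, at least $T/2$ rounds are good with probability at least $2/3-0.06$.

Adding $K$ to all entries of $\zeta$ decreases no term of $Z$. In a good round it increases $Y_t$ by at least $Kk/2$, since $K\le A_1/2$. It then increases $\phi_2(Y_t)$ by at least $Kk/2$, since $Kk\le A_2$. So if at least $T/2$ rounds are good, then $Z(\zeta+K)\ge Z(\zeta)+2\tau$. Together with (10), this gives
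$$\Pr\nolimits_1[Z(\zeta)\ge\tau]\ge\Pr\nolimits_0[Z(\zeta+K)\ge\tau]-0.01\ge\frac23-0.07-\delta>\frac12.$$

On the other hand, once $s$, $J$ and $h$ are fixed, the event $Z(\zeta)\ge\tau$ depends only on the answers, and the two datasets differ in $K$ points. Group privacy, (10), and $\delta\le\varepsilon^2$ give
$$\Pr\nolimits_1[Z(\zeta)\ge\tau]\le e^{K\varepsilon}\delta+\frac{e^{K\varepsilon}-1}{e^\varepsilon-1}\,\delta\le\delta^{3/4}+\delta^{1/4}<\frac12.$$
This is a contradiction. ∎
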